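\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, paralist}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tt arXiv:#1}}}

\title{Linear spaces on the Coble cubic and theta divisors on $(3,3)$-polarized Abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

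\begin{document}

\maketitle

\begin{abstract}
A general alternating trilinear form in nine variables determines a cubic hypersurface in $\bP^8$ which is singular along an Abelian surface $X$. Gruson and Sam proved that the $4$-planes on this cubic are parametrized by $X$, and that they cut out the theta divisors of $X$. We give a short proof of their theorem, valid in every characteristic. It rests on the observation that any two of these $4$-planes meet at a point of $X$. We also show that the Fano scheme of $4$-planes is reduced.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The Jacobian of a complex curve of genus $2$, embedded in $\bP^8$ by three times its theta divisor, is the singular locus of a cubic hypersurface, called its Coble cubic \cite{coble, beauville}. Gruson, Sam and Weyman \cite{gsw} obtained both varieties from an alternating trilinear form $\omega$ in nine variables. The cubic $Y$ is the locus of points $x$ where the bilinear form $\omega(x,-,-)$ has rank at most $6$, and the Abelian surface $X$ is the locus where it has rank at most $4$.

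The theorem of Gruson and Sam that concerns us is \cite[Theorem 3.6]{gs}. It says that the $4$-planes on $Y$ are exactly the kernels of the forms $\omega(x,-,-)$ with $x \in X$, that each of them meets $X$ in a theta divisor, and that both correspondences are isomorphisms of varieties. This is how a genus $2$ curve is extracted from $\omega$. The theorem was used by Rains and Sam to construct $3$-coverings of Jacobians \cite{rs}, and it underlies the description of the group law of $X$ in terms of theta divisors given by Benedetti, Manivel and Tanturri \cite{bmt}.

The difficult part is to control an arbitrary $4$-plane on $Y$. In \cite{gs}, a finite intersection with $X$ is excluded by blowing it up and projecting, which would make $X$ rational. The curve in the intersection is then identified through an analysis of its possible degrees, a second blow-up, Bertini's theorem, liaison, and Castelnuovo's bound. A separate computation with secant varieties shows that every theta divisor occurs. Recently, Fisher and Radi\v{c}evi\'c gave a self-contained account of trivectors in any characteristic. They prove that the kernels cut out genus $2$ curves which are translates of one another \cite[Theorem 2.7]{fr}, starting from an algorithm that puts $\omega$ into one of three normal forms. That statement does not address other $4$-planes on $Y$.

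Our proof runs as follows. By a count of equations, a given $4$-plane on $Y$ meets every kernel at a point of $X$. The relation ``$x$ lies in the kernel at $z$'' is symmetric, so finitely many points cannot account for all of these incidences, and the $4$-plane contains a curve of $X$. One chain of inequalities, from Riemann--Roch and the Hodge index theorem, shows that this curve is a theta divisor and is the whole intersection. The Fano variety is now caught between two irreducible surfaces in the Grassmannian, and so equals both.

We keep three short arguments from \cite{gs}: that the kernels lie on $Y$, that they are distinct because $X$ contains no line, and the use of a theta divisor through two points of a curve. We also check injectivity on tangent vectors, since a bijection of smooth varieties need not be an isomorphism in positive characteristic.

The paper is organized as follows. In \S\ref{sec:background} we state the facts about $X$ and $Y$ that serve as the starting point, both here and in \cite{gs}. The count of equations is done for an arbitrary hypersurface in \S\ref{sec:warmup}. The theorem of Gruson and Sam is Theorem~\ref{thm:main}, and it is proved in \S\ref{sec:fano}. In \S\ref{sec:complements} we show that the Fano scheme is reduced, and we verify one of the background facts in arbitrary characteristic.

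\subsection*{Notation and conventions}

\begin{compactitem}
\item The field $K$ is algebraically closed, of any characteristic, and points are $K$-points.
\item $\Gr(k,V)$ parametrizes the $k$-dimensional subspaces of $V$, and $\bP(V) = \Gr(1,V)$. A {\bf $4$-plane} is a subvariety $\bP(W)$ with $\dim W = 5$. We use the same letter for a nonzero vector and its class in $\bP(V)$.
\item Numerical equivalence is denoted by $\equiv$.
\end{compactitem}

\section{Background} \label{sec:background}

\subsection{Trilinear forms and Coble cubics}

Let $\omega$ be an alternating trilinear form on a $9$-dimensional vector space $V$. (In the notation of \cite{gs}, $V = A^*$ and $\omega = \mathbf{v}$.) For $x \in V$, put $\Phi(x) = \omega(x,-,-)$ and $\cK_x = \ker \Phi(x)$. Since $\omega$ is alternating, $\dim \cK_x$ is odd, and
\begin{equation} \label{eqn:symmetry}
x \in \cK_x, \qquad\qquad y \in \cK_x \iff x \in \cK_y.
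\end{equation}
Define closed subsets of $\bP(V)$ by
\[
Y = \{x \mid \dim \cK_x \ge 3\}, \qquad X = \{x \mid \dim \cK_x \ge 5\},
\]
and give $X$ the scheme structure defined by the $6 \times 6$ Pfaffians of $\Phi$. Let $H$ be the hyperplane class on $X$. {\it We assume throughout that $X$ is a smooth surface.}

\begin{theorem}[Gruson--Sam--Weyman, Rains--Sam] \label{thm:background}
Under this assumption:
\begin{compactenum}[\rm (a)]
\item $Y$ is a cubic hypersurface whose set of singular points is $X$, and $\dim \cK_x = 5$ for all $x \in X$.
\item After a choice of origin, $X$ is an Abelian surface, and $H \equiv 3\Theta$ for an effective divisor $\Theta$ which defines an indecomposable principal polarization.
\item $X$ is not contained in a hyperplane.
\end{compactenum}
\end{theorem}

The construction is from \cite[\S 5]{gsw}. Parts (a) and (b) in any characteristic are \cite[Lemmas 3.1--3.3 and Proposition 3.4]{rs}, whose proofs do not use \cite[Theorem 3.6]{gs}. Part (c) is taken as known in \cite{gs} and is implicit in \cite{rs}. It is stated in any characteristic in \cite[Theorem 2.9]{fr}, but there it comes after the study of the curves $\bP(\cK_x) \cap X$. To rule out any circularity, we prove it directly in \S\ref{ss:span}.

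\subsection{Divisors on Abelian surfaces} \label{ss:abelian}

A {\bf theta divisor} is a translate $\Theta_a = \Theta + a$ with $a \in X$. Let $\Pic_1(X)$ be the component of the Picard scheme containing $\cO_X(\Theta)$. We use the following standard facts; see \cite{mumford} for the first two.

\begin{compactenum}[(i)]
\item $X$ contains no rational curve, and effective divisors on $X$ are nef. An ample divisor $M$ has $h^0(M) = M^2/2$. If $M \equiv 2\Theta$, then $\cO_X(M)$ is globally generated.
\item We have $\Theta^2 = 2$, and $a \mapsto \cO_X(\Theta_a)$ is an isomorphism $X \to \Pic_1(X)$. The effective divisors numerically equivalent to $\Theta$ are the theta divisors.
\item Since the polarization is indecomposable, $\Theta$ is a smooth connected curve of genus $2$ \cite{weil}.
\item Every divisor $M$ satisfies $2M^2 \le (M \cdot \Theta)^2$, with equality only if $M$ is numerically proportional to $\Theta$. This is the Hodge index theorem \cite[Theorem V.1.9]{hartshorne}.
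\end{compactenum}

In particular $h^0(H) = 9$, so $V^* = \rH^0(X; \cO_X(1))$ by Theorem~\ref{thm:background}(c). Also, any two points $p, q \in X$ lie on a theta divisor: the curves $\Theta - p$ and $\Theta - q$ have a common point $t$ because $\Theta^2 > 0$, and then $p, q \in \Theta - t$.

\section{Warmup: Linear spaces of half dimension} \label{sec:warmup}

\begin{lemma} \label{lem:meet}
Let $f$ be a form of degree at least $2$ on a vector space of dimension $2n+1$. Suppose that $f$ vanishes on subspaces $W$ and $W'$ of dimension $n+1$. Then $\bP(W) \cap \bP(W')$ contains a singular point of the hypersurface $f = 0$.
\end{lemma}

\begin{proof}
Put $r = \dim(W \cap W') \ge 1$. Then $W + W'$ has codimension $r-1$; let $e_1, \dots, e_{r-1}$ span a complement. The $r-1$ functions $y \mapsto df_y(e_i)$ are homogeneous of positive degree, so they have a common zero $y \ne 0$ in the $r$-dimensional space $W \cap W'$. The linear form $df_y$ also vanishes on $W$ and on $W'$, because both contain $y$ and $f$ is identically zero on both. Hence $df_y = 0$ and $f(y) = 0$.
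\end{proof}

\begin{remark}
For $W = W'$, this is the classical proof that a smooth hypersurface of degree at least $2$ in $\bP^{2n}$ contains no $\bP^n$. We claim no originality for the lemma itself, only for its use below.
\end{remark}

\section{The Fano variety of the Coble cubic} \label{sec:fano}

Let $\Sigma = \{W \in \Gr(5,V) \mid \bP(W) \subset Y\}$ be the {\bf Fano variety} of $4$-planes on $Y$, with its reduced structure. By Proposition~\ref{prop:reduced}, it coincides with the Fano scheme.

\begin{theorem}[{Gruson--Sam \cite[Theorem 3.6]{gs}}] \label{thm:main}
Let $\omega$ be any form for which $X$ is a smooth surface.
\begin{compactenum}[\rm (1)]
\item For every $W \in \Sigma$, the scheme $\bP(W) \cap X$ is a theta divisor, and the resulting map $\Sigma \to \Pic_1(X)$ is an isomorphism.
\item The assignment $x \mapsto \cK_x$ defines an isomorphism $X \to \Sigma$.
\end{compactenum}
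Consequently, $x \mapsto \bP(\cK_x) \cap X$ defines an isomorphism $X \to \Pic_1(X)$.
\end{theorem}

We deduce this from four short statements. Apart from the sentence on tangent vectors, the proof of the first is that of \cite{gs}.

\begin{lemma} \label{lem:kernel}
The map $\kappa \colon X \to \Gr(5,V)$, $x \mapsto \cK_x$, is a closed embedding, and $\kappa(X) \subseteq \Sigma$.
\end{lemma}

\begin{proof}
Since $\Phi$ has constant rank on $X$, its kernel is a subbundle of $V \otimes \cO_X$, and so $\kappa$ is a morphism. Let $x \in X$. If $y \in \cK_x$ is not a multiple of $x$, then $\cK_y$ contains both $x$ and $y$ by \eqref{eqn:symmetry}. Its dimension is odd, so $y \in Y$. Hence $\cK_x \in \Sigma$.

If $x' \in V$ satisfies $\cK_x \subseteq \cK_{x'}$, then $x'$ is a multiple of $x$, since otherwise the line joining $x$ and $x'$ would lie on $X$. So $\kappa$ is injective. If $d\kappa$ kills a tangent vector $x + \eps x'$, where $\eps^2 = 0$, then the kernel bundle pulls back to $\cK_x \otimes K[\eps]$ on $\Spec K[\eps]$; thus $\Phi(x + \eps x')$ annihilates $\cK_x$, so $\cK_x \subseteq \cK_{x'}$ and the tangent vector is zero.
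\end{proof}

\begin{proposition} \label{prop:curve}
For every $W \in \Sigma$, the intersection $\bP(W) \cap X$ contains a curve.
\end{proposition}

\begin{proof}
Let $z \in X$. By Lemma~\ref{lem:meet}, the $4$-planes $\bP(W)$ and $\bP(\cK_z)$ meet at a singular point of $Y$, that is, at a point $x \in X$. By \eqref{eqn:symmetry}, we have $z \in \cK_x$. Therefore
\[
X \subseteq \bigcup_{x \in \bP(W) \cap X} \bP(\cK_x).
\]
Since $X$ is irreducible and lies in no $4$-plane, the closed set $\bP(W) \cap X$ is infinite.
\end{proof}

\begin{proposition} \label{prop:theta}
Let $C \subset X$ be an integral curve contained in a $4$-plane $\bP(W)$. Then $C$ is a theta divisor, and $\bP(W) \cap X = C$ as schemes.
\end{proposition}

\begin{proof}
A theta divisor through two distinct points of $C$ is integral, so it either equals $C$ or meets $C$ properly. In both cases,
\begin{equation} \label{eqn:degree}
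C \cdot \Theta \ge 2.
\end{equation}
So $M = H - C$ satisfies $M \cdot \Theta \le 4$. The linear forms vanishing on $W$ give four independent sections of $\cO_X(M)$. A line bundle of degree at most $4$ on the genus $2$ curve $\Theta$ has at most three independent sections, so some nonzero section of $\cO_X(M)$ vanishes on $\Theta$. Thus $M - \Theta$ is nef and $M$ is ample. Riemann--Roch and the Hodge index theorem now give
\[
4 \le h^0(M) = \frac{M^2}{2} \le \frac{(M \cdot \Theta)^2}{4} \le 4.
\]
Equality holds throughout. Hence $M \equiv 2\Theta$ and $C \equiv \Theta$, so $C$ is a theta divisor. Moreover, the linear forms vanishing on $W$ give all of the sections of $\cO_X(M) = \cI_{C/X}(1)$. This sheaf is globally generated, so these forms cut out the scheme $C$ on $X$.
\end{proof}

Since $h^0(H - \Theta_a) = 4$, every theta divisor $\Theta_a$ spans a $4$-plane, as is well known. We denote it by $\bP(W_a)$. By Proposition~\ref{prop:theta}, we have $\bP(W_a) \cap X = \Theta_a$ as schemes.

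\begin{lemma} \label{lem:span}
The map $\sigma \colon X \to \Gr(5,V)$, $a \mapsto W_a$, is a closed embedding.
\end{lemma}

\begin{proof}
Given $a$, choose $p_1, \dots, p_5 \in \Theta$ so that the points $p_i + a$ span $\bP(W_a)$. Then the points $p_i + b$ span $\bP(W_b)$ for all $b$ near $a$, so $\sigma$ is a morphism. It is injective because $W_a$ determines $\Theta_a$.

Let $\xi$ be a translation-invariant vector field on $X$ with $d\sigma_a(\xi) = 0$, and let $p \in \Theta$. Differentiating the incidence $p + b \in \bP(W_b)$ along $\xi$ at $b = a$ shows that $\xi$ is tangent to $\bP(W_a)$ at $p + a$. So $\xi$ is tangent to $\bP(W_a) \cap X = \Theta_a$ at every point of this curve. A curve of genus $2$ has no nonzero vector field, so $\xi$ vanishes along $\Theta_a$, and hence $\xi = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W \in \Sigma$. By Propositions~\ref{prop:curve} and~\ref{prop:theta}, the scheme $\bP(W) \cap X$ is a theta divisor $\Theta_a$, and so $W = W_a$. Together with Lemma~\ref{lem:kernel}, this gives
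\[
\kappa(X) \subseteq \Sigma \subseteq \sigma(X).
\]
The outer terms are closed irreducible surfaces, so all three terms are equal. Hence the closed embeddings $\kappa$ and $\sigma$ are isomorphisms onto $\Sigma$. For $\kappa$, this is (2). The map in (1) is $\sigma^{-1}$ followed by the isomorphism $a \mapsto \cO_X(\Theta_a)$.
\end{proof}

\section{Complements} \label{sec:complements}

Let $W \in \Sigma$ be defined by linear forms $\ell_1, \dots, \ell_4$. Write the equation of $Y$ as $\sum_i \ell_i Q_i$, and put $q_i = Q_i|_W$. The differential of this equation along $W$ is $\sum_i q_i \, d\ell_i$, so Theorem~\ref{thm:background}(a) gives an equality of sets
\begin{equation} \label{eqn:quadrics}
\bP(W) \cap X = \{q_1 = q_2 = q_3 = q_4 = 0\} \subset \bP(W).
\end{equation}

\subsection{The Fano scheme}

\begin{proposition} \label{prop:reduced}
The Fano scheme of $4$-planes on $Y$ is smooth, and hence equal to $\Sigma$.
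\end{proposition}

\begin{proof}
A first-order deformation of $W$ is given by equations $\ell_i = \eps m_i$ with $m_i \in W^*$, and it lies on $Y$ exactly when $\sum_i m_i q_i = 0$. Since $\Sigma$ is a surface, it suffices to show that these linear syzygies form a space of dimension $2$.

The curve $C = \bP(W) \cap X$ has genus $2$ and is embedded in $\bP(W)$ by a complete linear system of degree $6$. So it is projectively normal \cite[Chapter 8]{eisenbud}, and the quadrics containing it form a space of dimension $15 - 11 = 4$. The $q_i$ are a basis of this space: if they were dependent, then by \eqref{eqn:quadrics} the curve $C$ would be the support of a complete intersection of three quadrics, but $6$ does not divide $8$.

Let $K_C$ be a canonical divisor on $C$. The multiplication map $\rH^0(C; K_C) \otimes \rH^0(C; H - K_C) \to W^*$ gives a $1$-generic $2 \times 3$ matrix of linear forms. Its three maximal minors vanish on $C$ and minimally generate a prime ideal $I$, and their linear syzygies form a space of dimension $2$ by the Eagon--Northcott resolution \cite[Chapter 6]{eisenbud}. After a change of basis, these minors are $q_1, q_2, q_3$, and $q_4 \notin I$. A relation $\sum_i m_i q_i = 0$ forces $m_4 \in I$, and so $m_4 = 0$. Thus every linear syzygy is a syzygy of the minors.
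\end{proof}

\subsection{The linear span of $X$} \label{ss:span}

Here we deduce Theorem~\ref{thm:background}(c) from parts (a) and (b). The surface $X$ has degree $18$ and is cut out by cubics, so by B\'ezout's theorem it lies in no $4$-plane. The proofs of Lemma~\ref{lem:kernel}, Proposition~\ref{prop:curve}, \eqref{eqn:degree} and \eqref{eqn:quadrics} need nothing more about the span of $X$, so we may use them.

\begin{proof}[Proof of Theorem~\ref{thm:background}{\rm (c)}]
Suppose that $X \subset \bP(U)$ for a hyperplane $U \subset V$, and let $x \in X$. The set $\bP(\cK_x) \cap X$ has dimension $1$, is cut out by quadrics, and contains an integral curve of degree at least $6$. It cannot lie in a $\bP^3$, where such a curve would have degree at most $4$. So $\cK_x \subset U$. Then $U/\cK_x$ is a hyperplane in the $4$-dimensional symplectic space $V/\cK_x$, and therefore $\Phi(x)|_U$ has rank $2$.

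For $x, y \in X$, put $\lambda = \omega(x,y,-)|_U$. Up to sign, $\lambda$ is a contraction of each of the decomposable $2$-forms $\Phi(x)|_U$ and $\Phi(y)|_U$. If $\lambda \ne 0$, then $x \ne y$ and both forms lie in $\lambda \wedge U^*$, so their linear combinations have rank at most $2$. Restriction to a hyperplane lowers the rank by at most $2$, so the line joining $x$ and $y$ lies on $X$, which is impossible. Hence $\lambda = 0$.

Let $\bP(S)$ be the span of $X$, so that $\dim S \ge 6$. By bilinearity, $\omega(S,S,U) = 0$. So for every $u \in S$, the map $\Phi(u) \colon V \to V^*$ sends $S$ into the line $U^\perp$, and $\dim \cK_u \ge \dim S - 1 \ge 5$. This gives $\bP(S) \subseteq X$, a contradiction.
\end{proof}

\end{document}
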